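# Arf rings and the exterior powers of the canonical module

Claude

*Autonomous unpublished manuscript*

**Abstract.** Celikbas, Celikbas, Goto and Taniguchi characterized the Arf rings among one-dimensional generalized Gorenstein local rings. We remove the generalized Gorenstein hypothesis. A one-dimensional Cohen–Macaulay local ring with canonical ideal $\omega$ and type $r$ is Arf if and only if, for $n=2,\dots,r+1$, the endomorphism ring of $\operatorname{ann}\bigwedge^n\omega$ has multiplicity at most $n$ at each maximal ideal. The criterion extends to rings without a canonical ideal, and its conditions are independent of one another. We also show that an analytically unramified $R$ is Arf if and only if $\bigwedge^n\omega$ and $\bigwedge^n(\overline R/R)$ have the same length for all $n\ge2$.

## 1. Introduction

Let $(R,\mathfrak m,k)$ be a one-dimensional Cohen–Macaulay local ring with total ring of fractions $Q$, normalization $\overline R$, multiplicity $e(R)$ and type $r=r(R)$. Colons are taken in $Q$.

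An ideal is *regular* if it contains a nonzerodivisor. A regular ideal $I$ is *stable* if $I^2=aI$ for some $a\in I$. The ring $R$ is *Arf* if every integrally closed regular ideal is stable. It has *minimal multiplicity* if its embedding dimension is $e(R)$.

The *local rings* of a semilocal ring $C$ are its localizations at maximal ideals. We write $e_{\max}(C)$ for the largest of their multiplicities, with $e_{\max}(0)=0$. If $R$ has a canonical fractional ideal $K$, its *canonical blow-up* is
$$S=\bigcup_{j\ge1}(K^j:K^j).$$
This ring does not depend on $K$, and it equals $R[K]$ when $R\subseteq K\subseteq\overline R$.

### Previous results

Our starting point is the following extension of a result of Barucci and Fröberg [BF].

**Theorem** ([CCGT, Theorem 1.1]). *Suppose that $R$ is generalized Gorenstein and has a canonical ideal with a principal reduction. Then $R$ is Arf if and only if $R$ has minimal multiplicity and $e_{\max}(S)\le2$.*

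Several characterizations of a different kind are now known.

- $R$ is Arf if and only if it is strictly closed, that is, $R=\{v\in\overline R: v\otimes1=1\otimes v\text{ in }\overline R\otimes_R\overline R\}$. This is [C+, Theorem 4.4], completing work of Zariski and Lipman [L].
- If $R$ is analytically unramified, it is Arf if and only if all reflexive modules are self-dual (Dao [D]).
- $R$ is Arf if and only if all regular reflexive ideals are stable (Isobe [I, Theorem 3.4]). See [DL, IK] for related results on trace ideals.

Concerning the canonical blow-up, Esentepe [E, §3] proved that a singular complete Arf domain has $S=\overline R$ if and only if it has no infinitely near double point. The inequality $e_{\max}(S)\le 2$ for such rings is implicit in his argument. To my knowledge, no extension of the equivalence in [CCGT] to arbitrary rings was known.

### New results

Let $\omega$ be a canonical module of $R$. For $n\ge2$ put
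$$\mathfrak a_n=\operatorname{ann}_R\textstyle\bigwedge^n\omega,\qquad S_n=\mathfrak a_n:\mathfrak a_n .$$
If $R$ has a canonical ideal, then $\bigwedge^n\omega$ has finite length and $\mathfrak a_n$ is regular. If $\mathfrak a_n$ is not regular, we first discard the components of $\operatorname{Spec}R$ on which it vanishes; see §2.2.

**Theorem A.** *Let $R$ be any one-dimensional Cohen–Macaulay local ring with a canonical module. The following are equivalent.*

1. *$R$ is Arf.*
2. *$e_{\max}(S_n)\le n$ for all $n\ge 2$.*
3. *$e_{\max}(S_n)\le n$ for $2\le n\le r+1$.*

*If $R$ has a canonical ideal, they are also equivalent to:*

4. *$R$ has minimal multiplicity, $e_{\max}(S)\le2$, and $e_{\max}(S_n)\le n$ for $3\le n\le r$.*

Nothing is assumed about the residue field, reducedness or principal reductions. If $R$ has no canonical module, the theorem applies to its completion, which is Arf exactly when $R$ is.

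A generalized Gorenstein ring has $S_n=S$ for $2\le n\le r$ (Proposition 4.1). The last clause of (4) is then redundant, and Theorem A becomes the theorem of [CCGT].

For Arf rings we determine the rings $S_n$ completely. Below, $P$ runs over the tree of infinitely near points of $R$, including $R$ itself (§2.1), and $d_P$ is the degree of the residue field of $P$ over $k$.

**Theorem B.** *Let $R$ be an Arf local ring with a canonical module, and let $n\ge2$.*

1. *The local rings of $S_n$ are exactly the points $P$ such that $e(P)\le n$ and every proper ancestor of $P$ has multiplicity greater than $n$.*
2. *If $R$ has a canonical ideal, then $S_2=S$, the ideal $\mathfrak a_2$ is the trace of $\omega$, and*
$$\mathfrak a_n=R:S_n,\qquad \ell(R/\mathfrak a_n)=\sum_{e(P)>n}d_P,\qquad \ell\big({\textstyle\bigwedge^n}\omega\big)=\sum_Pd_P\binom{e(P)-1}{n}.$$

No index $n$ can be omitted from Theorem A. In fact, any finite set of the conditions can fail while all the others hold.

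**Theorem C.** *For every nonempty finite set $\Sigma\subseteq\{2,3,\dots\}$ there is a complete reduced one-dimensional local ring $R$ of minimal multiplicity with*
$$\{n\ge2: e_{\max}(S_n)>n\}=\Sigma .$$
*Moreover, for every $r\ge3$ there is a non-Arf ring of type $r$ and minimal multiplicity with $e_{\max}(S)=2$.*

Finally, we give two criteria that need no computation of overrings other than $\overline R$.

**Theorem D.** *Let $R$ be analytically unramified. The following are equivalent.*

1. *$R$ is Arf.*
2. *$\ell(\bigwedge^n\omega)=\ell(\bigwedge^n(\overline R/R))$ for all $n\ge2$.*
3. *The ideal $\operatorname{ann}_R\bigwedge^n\overline R$ is stable for $2\le n\le e(R)$.*

The main tool is Lemma 3.1, which follows exterior powers through one blow-up. It builds on the fact that minimal syzygies of torsion-free modules are modules over $\mathfrak m:\mathfrak m$. That idea goes back to Bass [B], and Kobayashi [K] developed it for rings of minimal multiplicity. The induction along blow-ups follows [L] and [CCGT].

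## 2. Preliminaries

### 2.1. Infinitely near points

Let $(A,\mathfrak m)$ be a one-dimensional Cohen–Macaulay local ring, and let $B=\bigcup_j(\mathfrak m^j:\mathfrak m^j)$ be its blow-up. We use the following standard facts; see [L, §1] for the first two.

**(F1)** The ring $B$ is finite over $A$, and $\mathfrak mB=xB$ for a nonzerodivisor $x$ in the Jacobson radical of $B$. Every regular fractional ideal $M$ of $B$ satisfies $\ell_A(M/\mathfrak mM)=e(A)$. In particular, $e(B_N)\le \ell(B_N/xB_N)\le e(A)$ for each maximal ideal $N$ of $B$.

**(F2)** A regular ideal $I$ is stable if and only if it is invertible, or equivalently principal, over $I:I$. The ring $A$ has minimal multiplicity if and only if $\mathfrak m$ is stable, if and only if $\mathfrak m=xB$.

**(F3)** If $e(A)\ge2$, then $r(A)\le e(A)-1$, with equality exactly when $A$ has minimal multiplicity.

For (F3), enlarge the residue field and choose a reduction $aA$ of $\mathfrak m$. The ring $A/aA$ has length $e(A)$. Its socle lies in its maximal ideal, with equality exactly when $\mathfrak m^2=a\mathfrak m$.

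The *tree of infinitely near points* of $R$ has root $R$. The children of a singular point are the local rings of its blow-up, and a regular point has no children. The tree is finite if $\overline R$ is finite over $R$. Lipman's theorem [L, Theorem 2.2] states:

**(F4)** $R$ is Arf if and only if every point of its tree has minimal multiplicity.

If $A$ has a canonical module $\omega_A$, then $\omega_B=\operatorname{Hom}_A(B,\omega_A)$ localizes to a canonical module of each child. We use canonical duality as in [BH, §3.3]. We also use that a $B$-module $X$ of finite length satisfies
$$\ell_A(X)=\sum_{N\in\operatorname{Max}B}[B/N:A/\mathfrak m]\,\ell_{B_N}(X_N).\tag{2.1}$$

### 2.2. The rings $S_n$ in general

Let $A$ be a Noetherian semilocal ring whose local rings are Cohen–Macaulay of dimension one. Its total ring of fractions $Q$ is a product of Artinian local rings $Q_i$. For an ideal $I$, let $\varepsilon\in Q$ be the identity of the product of those $Q_i$ with $IQ_i=Q_i$. Put
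$$E(I)=\{q\in\varepsilon Q: qI\subseteq\varepsilon I\}.$$
If $I$ is regular, then $\varepsilon=1$ and $E(I)=I:I$. If $\varepsilon=0$, then $E(I)=0$.

If $\varepsilon\neq0$, then $\varepsilon A$ is a torsion-free quotient of $A$, so its local rings are again Cohen–Macaulay of dimension one. The ideal $\varepsilon I$ is regular in $\varepsilon A$, and $E(I)$ is its endomorphism ring. Thus $E(I)$ is always finite over $A$, and $E(I)/\varepsilon I$ has finite length.

Two properties follow directly from the definition.

- $E(I)$ and $\varepsilon$ depend only on the subset $I\subseteq Q$. They do not change when $I$ is multiplied by a unit of $Q$.
- $E(I)_N=E(I_N)$ for each maximal ideal $N$ of $A$.

Given a canonical module $\omega_A$, define
$$\mathfrak a_n(A)=\operatorname{ann}_A\textstyle\bigwedge^n_A\omega_A,\qquad S_n(A)=E(\mathfrak a_n(A)).$$
When $A$ has a canonical ideal, write $S(A)$ for its canonical blow-up. These rings are finite over $A$ and their formation commutes with localization. Hence:

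**(F5)** The local rings of $S_n(A)$ are those of the rings $S_n(A_N)$, for $N\in\operatorname{Max}A$. The same holds for $S(A)$.

## 3. Exterior powers under one blow-up

In the next two lemmas, $(A,\mathfrak m,k)$ has minimal multiplicity, $B$ is its blow-up, and $\mathfrak m=xB$.

**Lemma 3.1.** *Let $M$ be a finitely generated torsion-free $A$-module, minimally generated by $m_1,\dots,m_\mu$, where $\mu\geq1$. Let $BM$ be its $B$-span in $Q(A)\otimes_AM$. For $n\ge1$ there are exact sequences of $A$-modules*
$$0\to{\textstyle\bigwedge^n_B}(BM)\to{\textstyle\bigwedge^n_A}M\to k^{\binom\mu n}\to0,\tag{3.1}$$
$$0\to{\textstyle\bigwedge^n_B}(BM/Bm_1)\to{\textstyle\bigwedge^n_A}(M/Am_1)\to k^{\binom{\mu-1}n}\to0.\tag{3.2}$$
*If $1\le n\le\mu$, then*
$$\operatorname{ann}_A{\textstyle\bigwedge^n_A}M=x\cdot\operatorname{ann}_B{\textstyle\bigwedge^n_B}(BM).\tag{3.3}$$

*Proof.* Let $F=A^\mu\subseteq G=B^\mu$, and use the given generators to write $M=F/Z$ and $BM=G/W$. Then $Z=W\cap F$. Minimality gives $Z\subseteq\mathfrak mF=xG$. Since $x$ acts injectively on $G/W$, we get
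$$Z=W\cap xG=xW.$$

Put $F_n=\bigwedge^n_AF\subseteq G_n=\bigwedge^n_BG$. These modules are free over $A$ and $B$ respectively, on the same basis $\{f_J:|J|=n\}$. Let $U\subseteq G_n$ be the additive group generated by the elements $w\wedge f_{J'}$ with $w\in W$ and $|J'|=n-1$. It is a $B$-submodule because $W$ is one. The usual presentation of the exterior power of a quotient gives
$${\textstyle\bigwedge^n_B}(BM)=G_n/U,\qquad {\textstyle\bigwedge^n_A}M=F_n/xU.$$
Since $\mathfrak mF_n=xG_n$, it follows that
$$\mathfrak m\cdot{\textstyle\bigwedge^n_A}M=xG_n/xU\cong G_n/U.$$
The quotient by this submodule is $F_n/\mathfrak mF_n$. This proves (3.1).

Let $\pi:G\to B^{\mu-1}$ forget the first coordinate. Then $M/Am_1=A^{\mu-1}/x\pi(W)$ and $BM/Bm_1=B^{\mu-1}/\pi(W)$. The same computation with $\pi(W)$ in place of $W$ proves (3.2).

If $n\le\mu$, then $\bigwedge^n_AM\ne0$, so its annihilator lies in $\mathfrak m=xB$. For $b\in B$, the element $xb$ kills $F_n/xU$ if and only if $bf_J\in U$ for all $J$. This holds if and only if $b$ kills $G_n/U$, which proves (3.3). ∎

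The next lemma is known when there is a canonical ideal with a principal reduction [CGKM, 5.1]. We need it in general.

**Lemma 3.2.** *If $A$ is singular and has a canonical module, then $B\omega_A\cong\omega_B$ as $B$-modules.*

*Proof.* Put $e=e(A)$. By (F1) and (F2), $B/A\cong k^{e-1}$. Dualizing $0\to A\to B\to B/A\to0$ into $\omega_A$ gives
$$0\to\omega_B\to\omega_A\to k^{e-1}\to0.$$
By (F3), $\omega_A$ is minimally generated by $e-1$ elements. So the image of $\omega_B$ is $\mathfrak m\omega_A=xB\omega_A\cong B\omega_A$. An $A$-linear map between torsion-free $B$-modules is $B$-linear. ∎

**Proposition 3.3.** *Let $A$ be a one-dimensional Cohen–Macaulay local ring with a canonical module. Let $B$ and $x$ be as in (F1), and let $n\ge2$.*

(a) *If $r(A)<n$, then $\bigwedge^n\omega_A=0$ and $\mathfrak a_n(A)=S_n(A)=A$. This applies whenever $e(A)\le n$.*

(b) *If $A$ has minimal multiplicity and $e(A)>n$, then $\mathfrak a_n(A)=x\,\mathfrak a_n(B)$, $S_n(A)=S_n(B)$, and*
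$$\ell_A\big({\textstyle\bigwedge^n_A}\omega_A\big)=\binom{e(A)-1}{n}+\ell_A\big({\textstyle\bigwedge^n_B}\omega_B\big).$$

(c) *If $A$ has minimal multiplicity, $e(A)>2$, and $A$ has a canonical ideal, then so does $B$. Moreover $S(A)=S(B)$ and $\operatorname{tr}_A\omega_A=x\operatorname{tr}_B\omega_B$.*

*Proof.* (a) The module $\omega_A$ has $r(A)$ generators. The last sentence follows from (F3), and is clear if $A$ is regular.

(b) Here $r(A)=e(A)-1\ge n$. Apply (3.1) and (3.3) to $M=\omega_A$ and use Lemma 3.2. Since $x$ is a unit of $Q(A)$, the ideals $\mathfrak a_n(A)$ and $\mathfrak a_n(B)$ give the same ring $E(-)$.

(c) Let $K$ be a canonical ideal of $A$. By Lemma 3.2, $BK$ is a canonical ideal of $B$. As $K$ is not principal,
$$A:K=\mathfrak m:K=x(B:BK).$$
Multiplying by $K$ gives the formula for the trace $K(A:K)$. By canonical duality,
$$K^2=K:(K:K^2)=K:(A:K),$$
and this is a $B$-module because $A:K$ is one. Therefore $K^j=(BK)^j$ for all $j\ge2$, and so $S(A)=S(B)$. ∎

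## 4. Proofs of Theorems A and B

### Proof of Theorem B

By (F4), all points of the tree are Arf and have minimal multiplicity. Call a point *$n$-terminal* if it satisfies the condition in (1).

Let $P$ be $n$-terminal. Apply Proposition 3.3(b) and (F5) at each proper ancestor of $P$, and Proposition 3.3(a) at $P$. This shows that $P$ is a local ring of $S_n(R)$.

It remains to prove the converse and (2). The tree may be infinite, so we induct on the finite number
$$\lambda(R)=\ell_R\big(S_n(R)/\varepsilon\mathfrak a_n(R)\big),$$
where $\varepsilon$ is the idempotent attached to $\mathfrak a_n(R)$.

If $e(R)\le n$, everything follows from Proposition 3.3(a), because multiplicities do not increase along the tree. For the assertions about $S$ and the trace, note that $R$ is Gorenstein when $e(R)\le2$.

If $\varepsilon=0$, then $S_n(R)$ has no local rings and $R$ has no canonical ideal, so there is nothing to prove.

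Suppose now that $e(R)>n$ and $\varepsilon\ne0$. Let $B$ be the blow-up of $R$. By Proposition 3.3(b) and Nakayama's lemma,
$$S_n(R)=S_n(B),\qquad \varepsilon\mathfrak a_n(R)=x\varepsilon\mathfrak a_n(B)\subsetneq\varepsilon\mathfrak a_n(B).$$
By (2.1), $\lambda(B_N)<\lambda(R)$ for each child $B_N$. By induction and (F5), every local ring of $S_n(R)$ is $n$-terminal in the tree of some child, hence in the tree of $R$. This proves (1).

Suppose also that $R$ has a canonical ideal. Then so does each child, and (2) holds for the children by induction. Equality of $B$-submodules of $Q$ can be checked locally, so $\mathfrak a_n(B)=B:S_n(B)$. Since $S_n\supseteq B\supsetneq R$, the conductor $R:S_n$ is an ideal of $S_n$ contained in $\mathfrak m$. Hence
$$R:S_n=\mathfrak m:S_n=x(B:S_n)=x\,\mathfrak a_n(B)=\mathfrak a_n(R).$$
Next,
$$\ell(R/\mathfrak a_n)=1+\ell_R\big(xB/x\mathfrak a_n(B)\big)=1+\ell_R\big(B/\mathfrak a_n(B)\big).$$
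The two length formulas follow from this identity, Proposition 3.3(b), (2.1) and induction. Finally, for $n=2$, Proposition 3.3(b),(c) and induction give
$$S(R)=S(B)=S_2(B)=S_2(R),\qquad \operatorname{tr}\omega=x\operatorname{tr}_B\omega_B=x\,\mathfrak a_2(B)=\mathfrak a_2(R).\qquad∎$$

### Proof of Theorem A

Theorem B and (F4) give (1)⇒(2) and, when there is a canonical ideal, (1)⇒(4). The implication (2)⇒(3) is trivial.

Suppose that $R$ is not Arf. By (F4), there is a path $R=P_0,P_1,\dots,P_s$ in the tree such that $P_0,\dots,P_{s-1}$ have minimal multiplicity and $P_s$ does not. Put
$$n=r(P_s)+1\ge2.$$
By (F3) and (F1),
$$n<e(P_s)\le e(P_{s-1})\le\dots\le e(P_0).$$
So Proposition 3.3(b) applies to $P_0,\dots,P_{s-1}$, while Proposition 3.3(a) gives $S_n(P_s)=P_s$. By (F5), $P_s$ is a local ring of $S_n(R)$. Therefore
$$e_{\max}(S_n)\ge e(P_s)>n.$$
If $s=0$, then $n=r+1$. If $s>0$, then $n<e(R)=r+1$. In both cases (3) fails.

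Assume now that $R$ has a canonical ideal. We show that (4) fails too.

- If $s=0$, then $R$ does not have minimal multiplicity.
- If $s>0$ and $n\ge3$, then $3\le n\le r$ and $e_{\max}(S_n)>n$.
- If $s>0$ and $n=2$, then $P_s$ is Gorenstein, so $S(P_s)=P_s$. By Proposition 3.3(c) and (F5), $P_s$ is a local ring of $S$. Hence $e_{\max}(S)>2$. ∎

**Example.** The ring $R=k[[t^4,t^7,t^9,t^{10}]]$ appears in [CCGT] as an Arf ring that is not generalized Gorenstein. It has type $3$, and Theorem B gives $S_2=k[[t]]$, $S_3=k[[t^3,t^4,t^5]]$ and $S_4=R$.

### Recovering the theorem of [CCGT]

In dimension one, the definition used in [CCGT] reads as follows. The ring $R$ is *generalized Gorenstein* if it is Gorenstein, or if there are an $\mathfrak m$-primary ideal $\mathfrak a$ and an exact sequence
$$0\to R\to\omega\to C\to0$$
such that $C$ is a free $R/\mathfrak a$-module and $R/\mathfrak a\to\omega/\mathfrak a\omega$ is injective. Indeed, the cokernel of any embedding $R\to\omega$ has finite length, and a module of finite length is Ulrich with respect to $\mathfrak a$ exactly when it is a free $R/\mathfrak a$-module.

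**Proposition 4.1.** *If $R$ is generalized Gorenstein, then it has a canonical ideal, and $S_n=S$ for $2\le n\le r$.*

*Proof.* We may assume that $R$ is not Gorenstein. The sequence above identifies $\omega$ with a fractional ideal $K\supsetneq R$. We have $\mathfrak aK\subseteq R$ and $\mathfrak aK\cap R=\mathfrak a$, so $\mathfrak aK=\mathfrak a$.

For $c\in\mathfrak a$ and $u,v\in K$, both $cu$ and $cuv$ lie in $R$. Therefore
$$c(u\wedge v)=(cu)(1\wedge v)=1\wedge cuv=0.$$
So $\mathfrak a$ kills $\bigwedge^nK$ for all $n\ge2$. The module $K/\mathfrak aK$ is an extension of $C$ by $R/\mathfrak a$, so it is free over $R/\mathfrak a$, of rank $r$. Thus $\bigwedge^nK\cong(R/\mathfrak a)^{\binom rn}$, and $\mathfrak a_n=\mathfrak a$ for $2\le n\le r$.

Since $K\subseteq\mathfrak a:\mathfrak a\subseteq\overline R$, we have $S=R[K]$ and $\mathfrak aS=\mathfrak a$. Also $\mathfrak a=\operatorname{ann}C=R:K$. Hence $\mathfrak a=R:S=K:KS=K:S$. By duality,
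$$\mathfrak a:\mathfrak a=K:S\mathfrak a=K:(K:S)=S.\qquad∎$$

Theorem A also gives a criterion in every dimension.

**Corollary 4.2.** *Let $A$ be a generically Gorenstein Cohen–Macaulay local ring of any dimension, with canonical module $\omega_A$. Put $S_n=\operatorname{End}_A(\operatorname{ann}\bigwedge^n\omega_A)$. Then $A$ is strictly closed if and only if $e((S_n)_{\mathfrak q})\le n$ for all $n\ge2$ and all primes $\mathfrak q$ of $S_n$ lying over height-one primes of $A$.*

*Proof.* A Noetherian ring satisfying Serre's condition $(S_2)$ is strictly closed if and only if its localizations at height-one primes are Arf ([C+, Proposition 4.2 and Theorem 4.4]; see [I, §2] for this formulation). The formation of $S_n$ commutes with localization. Now apply Theorem A. ∎

## 5. Proof of Theorem C

Let $k$ be a field of characteristic different from $2$.

**Step 1: a ring failing exactly one condition.** Fix $n\ge2$ and put
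$$A=k+u^nk[[u]],\qquad D_n=A[y]/(y^2-u^{n+1})\ \subseteq\ T_n=k[[u]][y]/(y^2-u^{n+1}).$$
The ring $A$ has minimal multiplicity $n$, type $n-1$ and blow-up $k[[u]]$. The ring $T_n$ is reduced and local of multiplicity $2$. It is a finite birational extension of $D_n$ with the same residue field.

The map $A\to D_n$ is flat and local, with Gorenstein fibre $k[y]/(y^2)$. So $\omega_{D_n}=D_n\otimes_A\omega_A$ and $r(D_n)=n-1$.

The maximal ideal of $D_n$ extends to $(y,u^n)T_n$. Since $(u^n)^2=y^2u^{n-1}$, this ideal has the reduction $yT_n$. Therefore
$$e(D_n)=\ell(T_n/yT_n)=\ell(D_n/yD_n)=n+1.$$

For $j\ge n$, Proposition 3.3(a) gives $S_j(D_n)=D_n$. For $2\le j<n$, Proposition 3.3(b) gives $\mathfrak a_j(A)=u^nk[[u]]$. By flat base change, $\mathfrak a_j(D_n)=u^nT_n$, so $S_j(D_n)=T_n$. We conclude that, for $j\ge2$,
$$e_{\max}(S_j(D_n))>j\iff j=n.\tag{5.1}$$
If $n\ge3$, Proposition 3.3(c) gives $S(A)=k[[u]]$. Flat base change then gives $S(D_n)=T_n$.

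**Step 2: gluing.** Put
$$C=\prod_{n\in\Sigma}D_n,\qquad z=(y,\dots,y),\qquad R=k+zC.$$
The ring $C$ is finite and free over $k[[z]]$. So $R$ is a complete reduced one-dimensional local ring with maximal ideal $zC$. This ideal is stable, the blow-up of $R$ is $C$, and $e(R)=\sum_{n\in\Sigma}(n+1)$.

If $j\ge e(R)$, then $j\notin\Sigma$, and $S_j(R)=R$ has multiplicity at most $j$. If $2\le j<e(R)$, then Proposition 3.3(b) gives
$$S_j(R)=\prod_{n\in\Sigma}S_j(D_n).$$
By (5.1), $e_{\max}(S_j(R))>j$ exactly when $j\in\Sigma$.

Finally, take $\Sigma=\{r\}$ with $r\ge3$. Then $R$ has type $r$, and it is not Arf by Theorem A. By Proposition 3.3(c), $S(R)=S(D_r)=T_r$, which has multiplicity $2$. ∎

For $\Sigma=\{4\}$, the substitution $u=t^2$, $y=t^5$ gives the explicit non-Arf ring
$$R=k[[t^5,t^{13},t^{17},t^{19},t^{21}]],\qquad S=k[[t^2,t^5]].$$

## 6. Proof of Theorem D

Put $V=\overline R$. As $R$ is analytically unramified, $V$ is finite over $R$, the tree is finite, and $R$ has a canonical ideal. Let $B$ and $x$ be as in (F1), and put $e=e(R)$. By (F1), $V$ is minimally generated by $e$ elements. The normalization of a child $B_N$ is $V_N$.

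### Equivalence of (1) and (2)

For $n\ge2$ put $\sigma_n(R)=\sum_Pd_P\binom{e(P)-1}{n}$. We first show that
$$\ell\big({\textstyle\bigwedge^n}(V/R)\big)\ge\sigma_n(R),\quad\text{with equality if $R$ is Arf.}\tag{6.1}$$

We induct on the height of the tree. If $R$ is regular, both sides are zero. Otherwise put $R'=R+\mathfrak mB$. This is a local ring with maximal ideal $xB$ and residue field $k$. It has minimal multiplicity and blow-up $B$. The $R'$-module $V$ has $\ell_R(V/xV)=e$ minimal generators, and we may take $1$ as the first.

The natural map $\bigwedge^n_R(V/R)\to\bigwedge^n_{R'}(V/R')$ is surjective. So (3.2), applied over $R'$, gives
$$\ell_R\big({\textstyle\bigwedge^n_R}(V/R)\big)\ \ge\ \ell_R\big({\textstyle\bigwedge^n_{R'}}(V/R')\big)=\binom{e-1}{n}+\ell_R\big({\textstyle\bigwedge^n_B}(V/B)\big).$$
If $R$ has minimal multiplicity, then $R'=R$ and equality holds. Now (6.1) follows from (2.1) and induction.

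If $R$ is Arf, then (2) follows from (6.1) and Theorem B.

Suppose that $R$ is not Arf. Among the points without minimal multiplicity, choose $P^*$ with the largest multiplicity. Put $n=e(P^*)-1$, so that $n\ge2$ by (F3). Every point $P$ without minimal multiplicity has $r(P)\le e(P)-2<n$. Hence, at every point $P$ of the tree, either $\bigwedge^n\omega_P=0$ or Proposition 3.3(b) applies.

Iterate that proposition from the root, using (2.1). This expresses $\ell(\bigwedge^n\omega)$ as a subsum of $\sigma_n(R)$ involving only points of minimal multiplicity. The subsum omits the term of $P^*$, which equals $d_{P^*}>0$. Thus
$$\ell\big({\textstyle\bigwedge^n}\omega\big)<\sigma_n(R)\le\ell\big({\textstyle\bigwedge^n}(V/R)\big),$$
and (2) fails.

### Equivalence of (1) and (3)

Write $\mathfrak b_n(R)=\operatorname{ann}_R\bigwedge^n_RV$. This ideal is regular for $n\ge2$ and equals $R$ for $n>e$. So (3) says that $\mathfrak b_n(R)$ is stable for every $n\ge2$. Both (1) and (3) hold when $R$ is regular, so assume $e\ge2$.

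**Claim.** *If $I=\mathfrak b_e(R)$ is stable, then $R$ has minimal multiplicity.*

Since $V$ has $e$ minimal generators, $I$ is the ideal generated by the entries of a minimal presentation matrix of $V$. Hence $V/IV\cong(R/I)^e$, and so $\mathfrak mV/IV\cong(\mathfrak m/I)^e$. This module is a quotient of $\mathfrak mV\cong V$, so it needs at most $e$ generators. Therefore $\mathfrak m/I$ is cyclic, say $\mathfrak m=yR+I$.

Put $s=\ell(R/I)\geq 1$. If $s=1$, then $\mathfrak m=I$ is stable. Suppose $s\ge2$. We have $\mathfrak m^s\subseteq I$ and
$$\ell_R(V/IV)=es=\ell_R(V/\mathfrak m^sV),$$
so $IV=\mathfrak m^sV$. Then $\mathfrak mV=yV+\mathfrak m^sV$, and Nakayama's lemma gives $\mathfrak mV=yV$.

By stability, $I=aC$ for some $a\in I$, where $C=I:I\subseteq V$. The element $y^s/a$ lies in $C$. It is a unit of $V$, because $y^sV=IV=aV$. As $V$ is integral over $C$, it is a unit of $C$. Thus $I=y^sC$ and $I^2=y^sI\subseteq y\mathfrak m$. It follows that $\mathfrak m^2=y\mathfrak m+I^2=y\mathfrak m$, which proves the claim.

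So each of (1) and (3) implies minimal multiplicity, and we may assume it. By (3.3),
$$\mathfrak b_n(R)=x\cdot\operatorname{ann}_B{\textstyle\bigwedge^n_B}V\qquad(2\le n\le e).$$
Invertibility of an ideal over its endomorphism ring is unaffected by multiplication by $x$, and can be checked locally on $B$. Also $e(B_N)\le e$ for each child $B_N$. Hence (3) holds for $R$ if and only if it holds for every child. By (F4), the same is true of (1). Induction on the height of the tree finishes the proof. ∎
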